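\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\ls}{\lesssim}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\na}{\nabla}
\newcommand{\np}{\nabla^{\perp}}
\newcommand{\nm}[1]{\Vert#1\Vert}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Inviscid limit with turning points]{Inviscid Limit of Unsteady Navier--Stokes Equations\\ when In-Flow Meets Out-Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

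\begin{abstract}
We study the vanishing viscosity limit of the unsteady Navier--Stokes equations in a smooth simply connected planar domain with prescribed velocity on a permeable boundary. The in-flow and out-flow parts of the boundary meet at turning points, where the non-characteristic theory degenerates. For large compatible data with non-degenerate turning points of gliding type, we prove convergence to an Euler flow in the energy norm at the sharp rate $\nu^{1/2}$, on a time interval independent of the viscosity $\nu$. We also compute the limit of the energy dissipation. The limit flow generically has unbounded vorticity, so the classical energy method does not apply.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Problem Formulation}

Let $\Omega\subset\mathbb R^2$ be bounded, smooth and simply connected, with outward normal $n$ and counterclockwise tangent $\tau$. We consider
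\begin{equation}\label{NS}
\left\{\begin{aligned}
&\p_tu^\nu+u^\nu\cdot\na u^\nu+\na P^\nu=\nu\Delta u^\nu,\qquad \dv u^\nu=0&&\text{in }\Omega,\\
&u^\nu=g\ \text{ on }\p\Omega,\qquad u^\nu|_{t=0}=u_0 .
\end{aligned}\right.
\end{equation}
The data $u_0\in C^\infty(\bar\Omega)$ and $g=g_nn+g_\tau\tau\in C^\infty([0,1]\times\p\Omega)$ do not depend on $\nu$. They satisfy $\dv u_0=0$, $u_0=g(0)$ on $\p\Omega$, and $\int_{\p\Omega}g_n=0$. Then \eqref{NS} has a unique solution in $L^2_tH^2\cap H^1_tL^2$ (see \cite{Temam}).

The sign of $g_n$ defines the in-flow boundary, the out-flow boundary and the turning points:
\[
\Gamma_-(t)=\{g_n(t)<0\},\qquad \Gamma_+(t)=\{g_n(t)>0\},\qquad \Gamma_0(t)=\{g_n(t)=0\}.
\]
Since $\p\Omega$ is connected, $\Gamma_0(t)$ is never empty. The expected limit as $\nu\to0$ is
\begin{equation}\label{Euler}
\left\{\begin{aligned}
&\p_tu+u\cdot\na u+\na P=0,\qquad \dv u=0\quad\text{in }\Omega,\\
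&u\cdot n=g_n\ \text{ on }\p\Omega,\qquad u=g\ \text{ on }\Gamma_-,\qquad u|_{t=0}=u_0 .
\end{aligned}\right.
\end{equation}

We make two assumptions, both at $t=0$ only. The first is that the turning points are simple and of gliding type:
\begin{equation}\label{A1}
\p_\tau g_n\neq0\quad\text{and}\quad \p_tg_n+g_\tau\p_\tau g_n>0\qquad\text{on }\{0\}\times\Gamma_0(0).
\end{equation}
Thus fluid particles near a turning point cross $\Omega$ along short arcs. The turning points may move.

The second is compatibility. Put $u^{(0)}=u_0$. Let $u^{(j+1)}$ be the divergence-free field with normal trace $\p_t^{j+1}g_n(0)$ for which $u^{(j+1)}+\sum_i\binom ji u^{(i)}\cdot\na u^{(j-i)}$ is a gradient. We require
\begin{equation}\label{A2}
u^{(j)}=\p_t^jg(0)\quad\text{on }\p\Omega\qquad\text{for }j=1,2.
\end{equation}
For example, both assumptions hold if $\p\Omega$ has positive curvature, $u_0$ is a non-zero constant, and $g=u_0+t^3\tilde g$ for any smooth $\tilde g$ of zero flux.

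By \eqref{A2}, $g$ has a smooth divergence-free extension $G$ with $\p_t^jG(0)=u^{(j)}$ for $j\le2$. With $\mathbb P$ the Leray projection,
\begin{equation}\label{f}
f:=-\mathbb P(\p_tG+G\cdot\na G)\quad\text{satisfies}\quad f(0)=\p_tf(0)=0,\qquad \p_t^2f(0)=u^{(3)}-\p_t^3G(0).
\end{equation}

\subsection{History}

For impermeable no-slip walls the inviscid limit is open in general (see \cite{Kato,MM}). Suction stabilizes the boundary layer, and more is known for permeable walls. Alekseenko \cite{Al} proved $L^2$ convergence in a domain with edges whose inlet and outlet are joined by slip walls. Temam and Wang \cite{TW} justified the exponential out-flow layer in a periodic channel. Gie, Hamouda and Temam \cite{GHT} treated curved domains, and Mazzucato, Wang and Wei \cite{MWW} allowed oblique injection and suction. Yang, Martinez, Mazzucato and Vasseur \cite{YMMV} bounded the limiting dissipation from above and below. For Navier slip conditions, see \cite{CC}.

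The results in \cite{TW,GHT,MWW,YMMV} require $\Gamma_-$ and $\Gamma_+$ to be different components of $\p\Omega$, which excludes every smooth simply connected planar domain. They also require a Lipschitz solution of \eqref{Euler}, which \cite{AKM,GKM} provide when the two parts are separated. The obstruction at points where they meet is pointed out in \cite{MWW}. The analytic theory of \cite{KOS} prescribes only $u\cdot n$, and so concerns a different problem. Layers that degenerate at tangency points have been analyzed for linear steady equations, for instance in \cite{JT,DSR}. We know of no earlier convergence result for \eqref{NS} with turning points on a smooth boundary.

Here we prove such a result. We use several known devices. The quantity $z$ in \eqref{z}, almost conserved along grazing trajectories, is the counterpart of the kinetic distance in \cite{Guo} and of the invariant of the curved characteristics in \cite{WG,Wu}. Weighted multipliers appear for steady flows in \cite{GN,MWWWW}, and escape functions in local smoothing estimates \cite{Doi}. Cutting off a stream function near the wall goes back to \cite{Kato}. Determining the in-flow vorticity through the pressure is the scheme of \cite{AKM}.

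\subsection{Main Theorem}

\begin{theorem}\label{main1}
Assume \eqref{A1} and \eqref{A2}. There exist $T>0$ and a solution $u\in C([0,T]\times\bar\Omega)\cap L^\infty(0,T;W^{1,5/2})$ of \eqref{Euler}, locally Lipschitz away from the turning points, such that for small $\nu$
\begin{equation}\label{rate}
\sup_{0\le t\le T}\nm{u^\nu-u}_{L^2}\le C\nu^{1/2},\qquad \sup_{0\le t\le T}\nm{u^\nu-u-V}_{L^2}\le\nu^{2/3},
\end{equation}
where $V$ is the boundary layer \eqref{V}. Moreover, for every $t\le T$,
\begin{equation}\label{limits}
\lim_{\nu\to0}\frac{\nm{(u^\nu-u)(t)}_{L^2}^2}{\nu}=\int_{\Gamma_+(t)}\frac{|u-g|^2}{2g_n},\qquad
\lim_{\nu\to0}\nu\int_0^t\nm{\na u^\nu}_{L^2}^2=\frac12\int_0^t\!\int_{\Gamma_+}g_n|u-g|^2 .
\end{equation}
\end{theorem}

\begin{theorem}\label{main2}
Suppose in addition that $u^{(3)}(x_0)\ne\p_t^3g(0,x_0)$ at some $x_0\in\Gamma_0(0)$, and let $x_0(t)$ be the turning point issuing from $x_0$. There is $c>0$ such that for all small $t>0$
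\[
\liminf_{\Gamma_-(t)\ni x\to x_0(t)}|x-x_0(t)|\,|\curl u(t,x)|\ge ct^2 .
\]
\end{theorem}

By \eqref{limits}, the rate $\nu^{1/2}$ is attained unless $u=g$ on all of $\p\Omega$. As in \cite{TW,GHT,MWW}, the time $T$ is small but independent of $\nu$. We do not treat three dimensions, or turning points with the opposite sign in \eqref{A1}.

\subsection{Notation and Structure of This Paper}

We write $a\ls b$ if $a\le Cb$ with $C$ depending only on $\Omega$ and the data, and $a\simeq b$ if $a\ls b\ls a$. These constants do not depend on $\nu$ or on the small parameters $T\le\de$ and $\eta$ below. Any further dependence is shown by a subscript. We put $\np=(-\p_2,\p_1)$ and $D_U=\p_t+U\cdot\na$. The symbol $\nm\cdot$ is an $L^2$ norm, and $\Delta^{-1}$ is the inverse of the Dirichlet Laplacian.

Section 2 contains the main estimate, a weighted energy inequality for perturbations of a non-Lipschitz flow. Section 3 constructs the Euler flow and Section 4 the boundary layer. Theorem \ref{main1} is proved in Section 5 and Theorem \ref{main2} in Section 6.

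\section{Remainder Estimates}

\subsection{Preliminaries}

Let $d\in C^\infty(\bar\Omega)$ be positive in $\Omega$ and equal to the distance to $\p\Omega$ in a collar of $\p\Omega$. Let $\sigma(t,x)$ be a smooth extension of $g_n$. Let $b(x)>0$ be smooth and equal to $(\p_tg_n+g_\tau\p_\tau g_n)(0,\cdot)$ on $\Gamma_0(0)$. We take $\sigma$ and $b$ constant along normals in the collar, and define
\begin{equation}\label{z}
z=\tfrac12\sigma^2+bd,\qquad \rho=\sqrt z .
\end{equation}
For small $t$ we have $\rho\simeq\operatorname{dist}(\cdot,\Gamma_0(t))$ on $\p\Omega$. Also, for a small $c_0>0$,
\begin{equation}\label{rho}
d\ls\rho^2,\qquad |\{\rho\le R\}|\ls R^3,\qquad \rho(y)\simeq\rho(x)\ \text{ if }|x-y|\le4c_0\rho(x)^2 .
\end{equation}

Let $\mathcal C$ be a conformal map of $\Omega$ onto the unit disk; it is smooth up to the boundary. Let $Z$ be the pull-back of the rotation field. Then $Z=|Z|\tau\ne0$ on $\p\Omega$, $|Zd|\ls d$, and $\Delta(ZF)=\dv(Z\Delta F)$. Decomposing a vector $a$ along $Z$ and $\na d$ near $\p\Omega$ gives
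\begin{equation}\label{dec}
|a\cdot\na F|\ls|a||ZF|+\big(|a\cdot\na d|+d|a|\big)|\na F| .
\end{equation}
The letter $X$ always stands for $\p_t$ or $Z$, acting componentwise on vectors.

\begin{lemma}\label{traj}
If $|U-G|\ls\de$ and $|(U-G)\cdot\na d|\ls\de\rho$, then for $t\le T\le\de$
\[
|U\cdot\na d|\ls\rho,\qquad D_U\sigma=b+O(\de+\rho),\qquad |D_Uz|\ls(\de+\rho)\rho .
\]
\end{lemma}

\begin{proof}
We have $G\cdot\na d=-\sigma+O(d)$. The function $D_G\sigma-b$ vanishes on $\{0\}\times\Gamma_0(0)$, so it is $O(T+\rho)$. Hence the leading terms cancel in $D_Uz=\sigma D_U\sigma+b\,U\cdot\na d+O(d)$.
\end{proof}

\subsection{Weight Function}

Let $N\in\{1,15\}$ and let $\eta\le10^{-3}$ be small. Define
\[
\la=\nu^{1/3},\quad \mu=\nu^{1/9},\quad \ell=z+\la,\quad r=\sqrt{\sigma^2+z^2+\la^2},\quad \zeta=\sqrt{z^2+2\la(r+\la)},
\]
so that $d\ls\ell\ls\zeta\ls r\ls\rho+\la\ls\ell^{1/2}$. Put
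\begin{equation}\label{m}
W=\frac1{\rho+\la}+\frac\nu{d^2},\qquad m=\Big(\frac{r+\la-\sigma}{r+\la+\sigma}\Big)^{\eta}\Big(1+\frac z{\mu^2}\Big)^{N\eta},\qquad M=\mu^{-2N\eta}.
\end{equation}
The first factor of $m$ decreases along the flow, and will absorb a velocity gradient of size $\de/\rho$. The second factor will show that errors created at the turning points stay near them.

\begin{lemma}\label{weight}
For small $\eta$ and $\de$, and $U$ as in Lemma \ref{traj}, the following hold.
\begin{enumerate}
\item $|\p_t^i\na^jm|\ls\eta m\la^{-i}\zeta^{-j}$ for $i\le1$, $j\le2$, $i+j\ge1$.
\item $-D_Um\ge(c\eta/r-C)m$.
\item $\mu^{2\eta}+Mr\ls m\ls M$, $\ m\ls(\rho+\la)/\la$, and $m/\zeta\ls mr/\zeta^2\ls\mu^{-2\eta}/\la$.
\item (Hardy's inequality) Let $\omega$ be a product of $m^i$, $|i|\le2$, and non-positive powers of $d,\ell,\zeta,\rho+\la$. Then $\int\omega F^2/d^2\ls\int\omega|\na F|^2$ for $F\in C_c^\infty(\Omega)$.
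\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q=(r+\la-\sigma)/(r+\la+\sigma)$, regarded as a function of $(\sigma,z)$. The product of its numerator and denominator is $\zeta^2$, and
\[
\p_\sigma\log Q=-\frac2r\Big(1-\frac{\la(r+\la)}{\zeta^2}\Big)\in\Big[-\frac2r,-\frac1r\Big],\qquad \p_z\log Q=\frac{2\sigma z}{r\zeta^2}.
\]
Both are $O(1/\zeta)$, and each further derivative costs at most $C/\zeta$. The same holds for $\log(1+z/\mu^2)$, because $\la=\mu^3$ gives $\zeta\ls z+\mu^2$. This proves (1). Since $\rho r\ls\zeta$, Lemma \ref{traj} gives $-D_U\log m\ge\eta(c-C\de-C\rho)/r$. As $r\ge\rho^2$, (2) follows.

Let $\hat\rho=\rho+\mu$. Considering $\rho\le\mu$ and $\rho\ge\mu$ separately, we get $\zeta^2/r\simeq z^2/r+\la\gtrsim\hat\rho^3$. Hence $\min(Q,1/Q)\simeq\zeta^2/r^2\gtrsim\hat\rho^2$, and
\[
\hat\rho^{2\eta}(\hat\rho/\mu)^{2N\eta}\ls m\ls\hat\rho^{-2\eta}(\hat\rho/\mu)^{2N\eta}.
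\]
Together with $Q\ls r/\la$, this proves (3).

In the collar, $d,\ell,\zeta,\rho$ increase along inward normals and $|\na\log m|\ls\eta/d$. So $\omega d^{-1/2}$ decreases along them, and the one-dimensional Hardy inequality holds with a uniform constant. Away from $\p\Omega$ the weight is comparable to a constant, and Poincar\'e's inequality completes (4).
\end{proof}

For $\Phi\in H^2\cap H^1_0$, define
\[
S(\Phi)=\int m^{-1}\big(\ell^{-1/2}|\na\Phi|^2+\ell^{3/2}|\na^2\Phi|^2\big),\qquad I(\Phi)=\nm{\na\Phi}+\la\nm{\na^2\Phi}.
\]

\begin{lemma}\label{elliptic}
If $\psi\in H^1_0$ and $\Phi=\Delta^{-1}\dv(\psi\na m)$, then $S(\Phi)\ls\eta^2\int m\ell^{-1/2}|\na\psi|^2$.
\end{lemma}

\begin{proof}
Let $\omega=m^{-1/2}\ell^{-1/4}$. In the collar, $|\na z|\le b+C\rho$ and $\ell\ge bd$. Hence $|\na\omega|\le\omega/(3d)$ on $\{\rho\le\rho_0\}$ if $\rho_0$ and $\eta$ are small. In a smooth bounded domain, $\int F^2/d^2\le4\nm{\na F}^2+C\nm F^2$ for $F\in H^1_0$ (see \cite{BM}). For a small fixed $\rho_0$ this gives $\int F^2/d^2\le5\nm{\na F}^2+C\int_{\rho\ge\rho_0}F^2$. Now
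\[
\nm{\na(\omega\Phi)}^2-\nm{\Phi\na\omega}^2=\int\na\Phi\cdot\na(\omega^2\Phi)=\int\psi\na m\cdot\na(\omega^2\Phi).
\]
Since $5/9<1$ and $m\simeq M$ on $\{\rho\ge\rho_0\}$, we obtain
\[
\nm{\omega\na\Phi}^2+\nm{\omega\Phi/d}^2\ls\nm{\omega\psi\na m}^2+M^{-1}\nm\Phi^2 .
\]
Here $\nm\Phi^2\ls\nm{\psi\na m}^2\ls\eta^2M\int m|\na\psi|^2$. By Lemma \ref{weight}, the right side has the required bound. For the second derivatives, apply the $H^2$ estimate to $\ell\omega\Phi$ and use
\[
|\Delta(\ell\omega\Phi)|\ls\eta\,\omega m\big(|\na\psi|+|\psi|/d\big)+\omega\big(|\na\Phi|+|\Phi|/d\big).\qedhere
\]
\end{proof}

Fix a smooth $\chi$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. For $j\ge0$ let $\theta_j=2^{-j}\nu\ell^{-1/2}$.

\begin{lemma}\label{split}
For $\Phi\in H^2\cap H_0^1$, put $\Phi^b=\chi(d/\theta_j)\Phi$ and $\Phi^i=\Phi-\Phi^b\in H_0^2$. Then
\begin{gather}
\int m^{-1}\Big(W|\na\Phi^i|^2+\nu|\na^2\Phi^i|^2+\frac{\rho^2|\na\Phi^b|^2+|Z\Phi^b|^2}\nu\Big)\ls2^jS(\Phi),\label{s1}\\
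\nm{\na\Phi^b}\ls2^{-j/2}\nu^{1/4}I(\Phi),\qquad \nm\Phi_{L^2(d\le\theta_j)}\ls2^{-3j/2}\nu^{13/12}I(\Phi).\label{s2}
\end{gather}
\end{lemma}

\begin{proof}
The cut-off $\chi_j=\chi(d/\theta_j)$ satisfies $|\na^k\chi_j|\ls\theta_j^{-k}$ for $k\le 2$, and $|X\chi_j|\ls1/\ell$. On a normal segment $0<d<l$,
\begin{equation}\label{trace}
\sup\big(|\na\Phi|^2+\Phi^2/d^2\big)\ls l^{-1}\int_0^l\big(|\na\Phi|^2+l^2|\na^2\Phi|^2\big).
\end{equation}
Taking $l=\la$ and using $\theta_j\le2^{-j}\nu^{5/6}$ gives \eqref{s2}.

Next let $l$ be a small multiple of the value of $\ell$ at the foot of the segment. The segment then contains the layer $\{d\le\theta_j\}$, and $m,\ell,\theta_j$ are comparable to constants on it. The function $d^{-1/2}+\nu\theta_j^{-2}\mathbf 1_{d\le\theta_j}$ has integral $O(2^j\ell^{1/2})$ over the segment. Off these segments, $\rho\gtrsim\ell^{1/2}$. Therefore \eqref{trace} gives
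\[
\int m^{-1}\Big(\frac{|\na\Phi^i|^2}{\rho}+\frac\nu{\theta_j^2}\mathbf 1_{d\le\theta_j}\Big(|\na\Phi|^2+\frac{\Phi^2}{d^2}\Big)\Big)\ls2^jS(\Phi).
\]
Since $\nu\le\ell^{3/2}$ and $\rho^2/\nu\le\nu/\theta_j^2$, this and Hardy's inequality control the first three terms of \eqref{s1}. Finally, $|Z\Phi^b|\ls\mathbf 1_{d\le\theta_j}(|Z\Phi|+|\Phi|/\ell)$, and $Z\Phi=\Phi=0$ on $\p\Omega$. Poincar\'e's inequality across the layer and $\theta_j^2/\nu\le\nu/\ell\le\ell^{3/2}$ control the last term.
\end{proof}

\subsection{Weighted Energy Estimate}

Let $U$ be divergence-free with
\begin{equation}\label{HU}
|U-G|\ls\de\rho,\qquad |\na U|\ls\min\{1+\de W,\ \rho/d\}.
\end{equation}
Let $[t_1,t_2]\subset[0,T]$, and let $\iint$ denote the integral over $[t_1,t_2]\times\Omega$. Suppose that $w=\np\psi$, with $\psi\in L^2_tH_0^2\cap H^1_tH_0^1$, solves
\begin{equation}\label{rem}
D_Uw+w\cdot\na U+w\cdot\na w-\nu\Delta w+\na\pi=R_1+\dv R_2 .
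\end{equation}
Define
\[
E(t)=\int m|w|^2,\qquad \cD^2=\iint m\Big(\frac{\eta|w|^2}r+\nu|\na w|^2\Big),\qquad \cX^2=\iint m\Big(\frac{|R_1|^2}W+\frac{|R_2|^2}\nu\Big).
\]

\begin{theorem}\label{stab}
Let $\eta$ be small, $T\le\de\le\eta^2$ and $\nu\le\nu_0(\eta)$. If $\nm{w(t)}\le\e_0:=\nu^{2/3}\mu^{5\eta}$ on $[t_1,t_2]$, then
\[
E(t_2)+c\cD^2\le E(t_1)+C_\eta\Big(\int_{t_1}^{t_2}E+\cX^2\Big)+\nu^{1/8}\e_0^2 .
\]
\end{theorem}

\begin{proof}
In this proof, $\nm\cdot$ is the norm of $L^2([t_1,t_2]\times\Omega)$ unless a time is displayed. Put
\[
\cZ=\cX+\Big(\int_{t_1}^{t_2}E\Big)^{1/2},\qquad \cY=\cD+\cZ,\qquad \cY'=\mu^{-\eta}\cY .
\]
By Lemma \ref{weight} and Ladyzhenskaya's inequality,
\begin{equation}\label{basic}
\begin{gathered}
\iint mW|w|^2\ls\cD^2/\eta,\qquad \eta\nm{mw/\zeta}\ls\mu^{-\eta}\la^{-1/2}\cD,\\
\nm w+\nu^{1/2}\nm{\na w}\ls\cY',\qquad\nm{w\otimes w}\ls\e_0\nm{\na w}.
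\end{gathered}
\end{equation}
Note also that $M\mu^{-2\eta}\le\nu^{-1/200}$.

Let $q=D_U\psi\in L^2_tH^1_0$. Then $D_Uw=\np q+O(|\na U||w|)$, and $\iint m|\na U|^2|w|^2/W\ls\cZ^2+\eta^3\cD^2$. Testing \eqref{rem} with $\np\varphi$, $\varphi\in L_t^2H^2_0$, therefore gives
\begin{equation}\label{weak}
\Big|\iint\big(\na q\cdot\na\varphi+\nu\na^2\psi:\na^2\varphi-w\otimes w:\na\np\varphi\big)\Big|\ls(\eta^{3/2}\cD+\cZ)[\varphi],
\end{equation}
where $[\varphi]^2=\iint m^{-1}(W|\na\varphi|^2+\nu|\na^2\varphi|^2)$.

\medskip\noindent Step 1: Weighted multiplier.\\
Take $\varphi=m\psi$. Hardy's inequality gives $[\varphi]\ls\eta^{-1/2}\cD$. With $h=\dv(\psi\na m)$,
\[
\int\na q\cdot\na(m\psi)=\frac12E'-\frac12\int(D_Um)|w|^2-\int qh+O\Big(\int m|\na U||w|^2\Big).
\]
The time integral of the last term is $O(\cZ^2+\eta\cD^2)$. The viscous term in \eqref{weak} equals $(1+O(\eta))\nu\iint m|\na w|^2$.

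For the cubic term, write $\np\varphi=mw+\psi\np m$ and use $\int w\otimes w:\na(mw)=\frac12\int|w|^2w\cdot\na m$. By Hardy's inequality and \eqref{basic}, this term is at most $C\eta\nm{w\otimes w}\nm{mw/\zeta}\ls\mu^{3\eta}\cY^2$. Lemma \ref{weight}(2) now yields, with $c$ independent of $\eta$,
\begin{equation}\label{step1}
E(t_2)+c\cD^2\le E(t_1)+C_\eta\cZ^2+2\Big|\iint qh\Big| .
\end{equation}
The last integral is the commutator of the weight with the pressure. The remaining steps estimate it.

\medskip\noindent Step 2: Decomposition in time frequency.\\
Expand $\psi$ in the cosine basis of $L^2(t_1,t_2)$. Let $\psi_0$ collect the frequencies up to $\la^{-2}$. For $j\ge1$, let $\psi_j$ collect those in $(4^{j-1}\la^{-2},4^j\la^{-2}]$. Put $w_j=\np\psi_j$.

Take $\varphi=\p_t\psi_j$ in \eqref{weak}. By orthogonality, $\iint\na\p_t\psi\cdot\na\varphi=\nm{\p_tw_j}^2$. Moreover
\[
\nm{\na(U\cdot\na\psi)}\ls\nm{\na w},\qquad \nm{\na^2\varphi}\le4^j\la^{-2}\nm{\na w},\qquad [\varphi]\ls\mu^{-\eta}\big(\la^{-1/2}\nm{\na\varphi}+\nu^{1/2}\nm{\na^2\varphi}\big).
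\]
Since $\nu+\e_0\ls\la^2$, we get $\nm{\p_tw_j}^2\ls\nu^{-1/2}\cY'\nm{\p_tw_j}+4^j\nu^{-1}\cY'^2$. Hence
\begin{equation}\label{freq}
\nm{\p_tw_j}\ls2^j\nu^{-1/2}\cY'\quad(j\ge0),\qquad \nm{w_j}\ls2^{-j}\la^{1/2}\cY'\quad(j\ge1).
\end{equation}

Let $h_j=\dv(\psi_j\na m)$, $\Phi_j=\Delta^{-1}h_j$ and $S_j^2=\int_{t_1}^{t_2}S(\Phi_j)$. For $j\ge1$, Lemmas \ref{weight} and \ref{elliptic} give $S_j\ls M^{1/2}\la^{-1/4}\nm{w_j}$ and $\nm{h_j}\ls\mu^{-2\eta}\la^{-1}\nm{w_j}$. For $j=0$, write $\psi_0=\psi-\sum_{j\ge1}\psi_j$ and use $r\ls\ell^{1/2}$ and \eqref{basic} for the contribution of $\psi$. Thus for small $\nu$ and all $j\ge0$,
\begin{equation}\label{Sj}
S_j\ls2^{-j}\eta^{1/2}\cY,\qquad \nm{h_j}\ls2^{-j}\mu^{-3\eta}\la^{-1/2}\cY .
\end{equation}
Split $\Phi_j$ as in Lemma \ref{split}, with thickness $\theta_j$. Then
\[
\iint qh=-\sum_{j\ge0}\iint\na q\cdot\na\Phi_j^i-\sum_{j\ge0}\iint\na q\cdot\na\Phi_j^b .
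\]

\medskip\noindent Step 3: Estimates of the interior parts.\\
The function $\Phi^i_j$ is admissible in \eqref{weak}. By \eqref{s1},
\[
\Big|\iint\na q\cdot\na\Phi_j^i\Big|\ls2^{j/2}S_j\cY+\iint|w|^2|\na^2\Phi_j^i| .
\]
Let $\e=\eta/18$. The derivatives of the cut-off are supported where $d\simeq\theta_j\gtrsim2^{-j}\nu$. So
\[
|\na^2\Phi_j^i|\ls|\na^2\Phi_j|+(2^j/\nu)^\e d^{\e-1}F_j,\qquad F_j=|\na\Phi_j|+|\Phi_j|/d .
\]
At each time, the inequalities of H\"older, Hardy, Gagliardo--Nirenberg and Sobolev give
\[
\int|w|^2d^{\e-1}F_j\le\nm{w/d}_{L^2_x}^{1-\e}\nm w_{L_x^{2+2\e}}^{1+\e}\nm{F_j}_{L_x^{2/\e}}\ls_\eta\nm w_{L^2_x}\nm{\na w}_{L^2_x}\nm{h_j}_{L^2_x}.
\]
By \eqref{basic} and \eqref{Sj},
\[
\iint|w|^2|\na^2\Phi_j^i|\ls_\eta(2^j/\nu)^\e\,2^{-j}\e_0\,\nu^{-2/3}\mu^{-4\eta}\cY^2\le2^{-j/2}\nu^{\eta/18}\cY^2 .
\]
Hence the interior parts sum to $O(\eta^{1/2}\cY^2)$ for small $\nu$.

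\medskip\noindent Step 4: Estimates of the boundary parts.\\
Since $\psi\in H^2_0$ and $\dv U=0$, integration by parts gives
\[
\iint\na q\cdot\na\Phi_j^b=\Big[\int\na\psi\cdot\na\Phi^b_j\Big]_{t_1}^{t_2}+\iint\Delta\psi\,\big(\p_t\Phi^b_j+U\cdot\na\Phi_j^b\big)+O\Big(\iint|\na U||w||\na\Phi_j^b|\Big).
\]
By \eqref{dec}, $|U\cdot\na\Phi_j^b|\ls|Z\Phi_j^b|+\rho|\na\Phi_j^b|$. By \eqref{HU}, $|\na U||w|\ls\rho|w|/d$. So \eqref{s1} and Hardy's inequality bound the two terms containing $U$ by $C2^{j/2}S_j\cD$.

Next, $|\p_t\Phi_j^b|\ls\mathbf 1_{d\le\theta_j}(|\p_t\Phi_j|+|\Phi_j|/\la)$. The unweighted elliptic estimates and Lemma \ref{weight}(1) give
\[
I(\Phi_j(t))\ls M\nm{w_j(t)},\qquad I(\p_t\Phi_j(t))\ls M\big(\nm{\p_tw_j(t)}+\la^{-1}\nm{w_j(t)}\big).
\]
By \eqref{s2}, \eqref{freq} and $\nm{w_j}\le\nm w$,
\[
\Big|\iint\Delta\psi\,\p_t\Phi_j^b\Big|\ls\nu^{-1/2}\cY'\cdot2^{-3j/2}\nu^{13/12}M\cdot2^j\nu^{-1/2}\cY'\le2^{-j/2}\nu^{1/24}\cY^2 .
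\]
Finally, the logarithmic bound on the $L^1$ norm of the Dirichlet kernel gives $\nm{w_j(t)}\ls(j+|\log\nu|)\e_0$. By \eqref{s2}, the endpoint terms are at most $C2^{-j/2}(j+|\log\nu|)M\nu^{1/4}\e_0^2$.

\medskip\noindent Step 5: Synthesis.\\
Summing over $j$, we obtain $|\iint qh|\ls\eta^{1/2}\cY^2+\nu^{1/6}\e_0^2$. Insert this in \eqref{step1} and take $\eta$ small.
\end{proof}

\section{Interior Solution}

We look for $u=G+v$, with $v=\np\Psi$ and $\Psi=\Delta^{-1}\xi$. Let $\cK$ be the set of locally Lipschitz functions $\xi$ on $\{(t,x)\in[0,T]\times\bar\Omega:\rho>0\}$ such that $\xi(0)=0$ and, almost everywhere,
\[
\langle\xi\rangle:=\rho|\xi|+\rho^2\big(|\p_t\xi|+|Z\xi|\big)+\rho^3|\na\xi|\le\begin{cases}\de&\text{if }d\le\sqrt T,\\ \de\sqrt T&\text{if }d>\sqrt T.\end{cases}
\]
This set is convex, and compact for locally uniform convergence. In this section we write
\[
\gamma=T^{1/64},\qquad L=\log(2+1/\rho),\qquad s=|x-y|,\qquad \rho_*=\min\{\rho(x),\rho(y)\}.
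\]
Bounds on time derivatives hold for almost every $t$. We often use that $\int_{\Omega\cap B(x,R)}d^{-\alpha}\ls_\alpha R^{2-\alpha}$ for $0\le\alpha<1$.

\subsection{Estimates of the Velocity}

\begin{lemma}\label{vel}
For $\xi\in\cK$ and $0<\alpha<1$,
\begin{gather}
|v|+\rho|\na v|+\frac{|v\cdot\na d|}\rho\ls\de,\qquad |\na v(x)-\na v(y)|\ls_\alpha\frac{\de s^\alpha}{\rho(x)^{1+2\alpha}}\quad\text{if }s\le c_0\rho(x)^2,\label{v1}\\
|Xv|\ls\de L,\qquad |Xv\cdot\na d|\ls\de,\qquad |Xv(x)-Xv(y)|\ls_\alpha\de(s/\rho_*^2)^\alpha,\label{v2}\\
\nm v_{W^{1,5/2}}+\rho^{1/8}|Xv|\ls\de\gamma^2,\qquad |Xv(x)-Xv(y)|\ls\de\gamma s^{1/8}\rho_*^{-1/2}.\label{v3}
\end{gather}
\end{lemma}

\begin{proof}
The explicit formula in the disk shows that the Green function of $\Omega$ satisfies $|\na_x^j\mathcal G(x,y)|\ls s^{-j}\min\{1,d(y)/s\}$ for $j=1,2,3$. Since $Z_x\mathcal G=0$ for $x\in\p\Omega$, the bound for $Z_x\mathcal G$ has the additional factor $\min\{1,d(x)/s\}$. By \eqref{rho},
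\begin{equation}\label{key}
\rho(y)^{-i}\min\{1,d(y)/s\}\ls(\rho(x)^2+s)^{-i/2},\qquad i=1,2 .
\end{equation}
In particular $|v|\ls\de$.

Split $\xi$ with a cut-off equal to $1$ on $B(x,2c_0\rho(x)^2)$ and supported in $B(x,3c_0\rho(x)^2)$. By \eqref{key}, the far part contributes $O(\de\rho^{1-2j})$ to $\na^jv$ on $B(x,c_0\rho(x)^2)$, for $j=1,2$. The near part has size $\de/\rho$ and Lipschitz constant $O(\de/\rho^3)$, and it produces a velocity $O(\de\rho)$. The rescaled Schauder estimate applies to it. This gives the bounds on $\na v$. Integrating $|\na v|\ls\de d^{-1/2}$ along normals bounds $v\cdot\na d$.

We have $Xv=\np X\Psi$ up to a smooth matrix times $v$. Also $X\Psi=0$ on $\p\Omega$ and $|\Delta X\Psi|\ls\de\rho^{-2}$. By \eqref{key},
\[
|\na X\Psi|\ls\de\int_0^C\frac{dR}{\rho^2+R}\ls\de L,\qquad |ZX\Psi|\ls\de\int_0^C\frac{\min\{1,d/R\}}{\rho^2+R}\,dR\ls\de .
\]
With \eqref{dec} for $a=\np d$, these give the first two bounds of \eqref{v2}. Splitting the Green integral at distance $Cs$ from $x$, we find
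\[
|\na X\Psi(x)-\na X\Psi(y)|\ls\de\int_0^{Cs}\frac{dR}{\rho_*^2+R}+\de s\int_s^\infty\frac{dR}{R(\rho_*^2+R)}\ls_\alpha\de(s/\rho_*^2)^\alpha .
\]

Finally, the definition of $\cK$ implies $\langle\xi\rangle\ls\de\gamma^2d^{-1/16}$. Since $d^{-1/16}\rho^{-1}\in L^{5/2}$ and $\int d(y)^{-1/16}s^{-1}(\rho(x)^2+s)^{-1}dy\ls\rho(x)^{-1/8}$, the first part of \eqref{v3} follows. The second part follows by taking the geometric mean of this bound and \eqref{v2} with $\alpha=1/4$.
\end{proof}

\subsection{Estimates of the In-Flow Vorticity}

By \eqref{f}, the Euler equations for $u=G+v$ read
\begin{equation}\label{veq}
D_uv+v\cdot\na G+\na p=f .
\end{equation}
Write $v=k\tau$ on $\p\Omega$, let $\kappa$ be the curvature, and put $J(a,a')=\p_1a\,\p_2a'-\p_2a\,\p_1a'$. The divergence, the normal trace and the tangential trace of \eqref{veq} are
\begin{align}
&\Delta p=F:=2J(v_1,v_2)+2J(G_1,v_2)+2J(v_1,G_2),\label{p1}\\
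&\p_np=g_n\p_\tau k+\beta_0,\qquad \beta_0:=\kappa(2g_\tau+k)k-k\p_\tau g_n,\label{p2}\\
&\p_tk+\p_\tau\big(g_\tau k+\tfrac12k^2\big)+g_n\xi+\p_\tau p=f\cdot\tau .\label{p3}
\end{align}
For $x\in\p\Omega$ let $K(x,y)=-\pi^{-1}Z_x\log|\mathcal C(x)-\mathcal C(y)|$. Then $|K|\ls s^{-1}$ and $|\na_yK|+|Z_xK|\ls s^{-2}$. Define
\[
\cP F(x)=-\frac1{|Z(x)|}\int_\Omega K(x,y)F(y)\,dy,\qquad \cH\beta(x)=\frac1{|Z(x)|}\,\mathrm{p.v.}\!\int_{\p\Omega}K(x,\cdot)\beta .
\]
The Neumann function of the disk shows that $\Delta p=F$ and $\p_np=\beta$ imply $\p_\tau p=\cP F+\cH\beta$. Up to smooth factors, $\cH$ is the Hilbert transform of the circle.

Let $g_n^\pm=\max\{\pm g_n,0\}$. For any $\xi\in\cK$, we define on $\Gamma_-$
\begin{equation}\label{A}
A=f\cdot\tau-\cP F-\cH\beta_0-\cH(g_n^+\p_\tau k).
\end{equation}

\begin{lemma}\label{inflow}
We have $\nm{J(v_1,v_2)}_{L^{5/2}}\ls\de^2\gamma^2$, $A(0)=0$, and $|A|+\rho|XA|\ls T+\de\gamma+\de^2$.
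\end{lemma}

\begin{proof}
Since $Z\ne0$ near $\p\Omega$, we have $|J(v_1,v_2)|\ls(|Zv|+\de)|\na v|$. The first claim follows from Lemma \ref{vel} and $\rho^{-9/8}\in L^{5/2}$. The second holds because $v(0)=f(0)=0$. The term $f\cdot\tau$ contributes $O(T)$ to the third. Since $W^{1,5/2}\subset C^{1/5}$,
\begin{equation}\label{zero}
|\cP F|+|\cH\beta_0|\ls\nm v_{W^{1,5/2}}+\de^2\gamma^2 .
\end{equation}

\medskip\noindent Step 1: Derivatives of $\cP F$.\\
Let $\cJ(a',a)(x)=\int_\Omega K(x,\cdot)J(a',a)$. The kernel is invariant under the flow of $Z$, and $J(a',a)\,dy=da'\wedge da$. Hence $X\cJ(a',a)=\cJ(Xa',a)+\cJ(a',Xa)$. Subtracting $a'(x)$ and integrating by parts gives
\begin{equation}\label{J}
|\cJ(a',a)(x)|\ls\int_\Omega\frac{|a'(y)-a'(x)||\na a(y)|}{s^2}+\int_{\p\Omega}\frac{|a'(y)-a'(x)||\p_\tau a(y)|}s .
\end{equation}
By antisymmetry, we need this for components of the pairs $(Xv,v)$, $(Xv,G)$ and $(XG,v)$. We use
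\begin{equation}\label{ints}
\int_\Omega\frac{dy}{s^{7/4}\rho_*^{1/2}\rho(y)}+\int_\Omega\frac{dy}{s^{15/8}\rho_*^{1/2}}+\int_{\p\Omega}\frac{dy}{s^{7/8}\rho_*^{5/8}}\ls\frac1{\rho(x)} .
\end{equation}
For the first two integrals, use $\rho(y)\simeq\rho(x)$ when $s\le c_0\rho(x)^2$, and $\rho(y)\gtrsim d(y)^{1/2}$ otherwise. For the third, use $\rho\simeq\operatorname{dist}(\cdot,\Gamma_0)$.

For $(Xv,v)$, the area integral in \eqref{J} is $O(\de^2/\rho)$, by \eqref{v2} with $\alpha=1/4$. For $(Xv,G)$ it is $O(\de\gamma/\rho)$, by \eqref{v3}. For both pairs the boundary integral is $O(\de\gamma/\rho)$, because $|\p_\tau a|\ls\rho^{-1/8}$. For $(XG,v)$ both integrals are $O(\de\gamma^2)$. The same bounds apply to difference quotients, which justifies the differentiation.

\medskip\noindent Step 2: Derivatives of $\cH\beta_0$.\\
The Hilbert transform of the circle commutes with $X$ and annihilates constants. By \eqref{v3}, the values of $X(|Z|\beta_0)$ at $x$ and $y$ differ by $O(\de\gamma s^{1/8}\rho_*^{-1/2})$. So \eqref{ints} gives $|X\cH\beta_0|\ls\de\gamma/\rho$.

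\medskip\noindent Step 3: Out-flow term.\\
For $x\in\Gamma_-$ and $y\in\Gamma_+$, we have $s\gtrsim|g_n(x)-g_n(y)|\simeq\rho(x)+\rho(y)$. Hence $|Kg_n^+|\ls1$, and each derivative of $K(x,y)g_n^+(y)$ in $t$, $x$ or $y$ along $\p\Omega$ is $O((\rho(x)+\rho(y))^{-1})$. Thus $|\cH(g_n^+\p_\tau k)|\ls\de\gamma^2$. When $\p_t$ falls on $\p_\tau k$, we integrate by parts in $y$. This gives
\[
|X\cH(g_n^+\p_\tau k)(x)|\ls\de\gamma^2\int_{\p\Omega}\frac{\rho(y)^{-1/8}\,dy}{\rho(x)+\rho(y)}\ls\de\gamma^2\rho(x)^{-1/8}.\qedhere
\]
\end{proof}

\subsection{Construction of the Euler Flow}

\begin{theorem}\label{euler}
There is $C_1\ge1$ such that, for every small $T$ and $\de=C_1T$, problem \eqref{Euler} has a solution $u=G+v$ with $\curl v\in\cK$ and $|v|\ls\de\rho$.
\end{theorem}

\begin{proof}
Given $\xi\in\cK$, let $u=G+v$ and solve
\begin{equation}\label{tr}
D_u\tilde\xi=H:=\curl f-v\cdot\na\curl G,\qquad \tilde\xi=A/g_n\ \text{ on }\Gamma_-,\qquad\tilde\xi(0)=0 .
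\end{equation}

\medskip\noindent Step 1: Characteristics.\\
The field $u$ is locally Lipschitz on $\{\rho>0\}$. By \eqref{v1} and Lemma \ref{traj},
\[
D_u(\sigma/\rho)=\big(b+O(\de+\rho)\big)/\rho\ge c/\rho-C,\qquad |D_u\log\rho|\ls1/\rho .
\]
Since $\sigma/\rho$ is bounded, $\int dt/\rho\ls1$ along every characteristic. Hence $\rho$ stays comparable to a constant along it, and the time it spends in $\bar\Omega$ is $O(\rho)$. In particular it never reaches $\Gamma_0$. Traced backward, it reaches $t=0$ or meets $\Gamma_-$ transversally. So \eqref{tr} has a unique solution, which is locally Lipschitz because $A(0)=0$.

\medskip\noindent Step 2: Fixed point.\\
We differentiate \eqref{tr}, which is justified by local mollification of $u$, $H$ and $A$:
\[
D_u\na\tilde\xi=\na H-(\na u)^T\na\tilde\xi,\qquad D_uX\tilde\xi=XH-a_X\cdot\na\tilde\xi,\qquad a_X=Xv+O(1).
\]
By \eqref{dec} and \eqref{v2}, $|a_X\cdot\na\tilde\xi|\ls L|Z\tilde\xi|+|\na\tilde\xi|$. Therefore $D_u\langle\tilde\xi\rangle\ls\langle\tilde\xi\rangle/\rho+\de$.

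At $t=0$ we have $\langle\tilde\xi\rangle=0$. On $\Gamma_-$ we have $g_n\p_n\tilde\xi=H-\p_t\tilde\xi-(u\cdot\tau)\p_\tau\tilde\xi$, so that $\langle\tilde\xi\rangle\ls|A|+\rho|\p_tA|+\rho|ZA|+|H|$ there. Also $|H|\ls T^2+\de\gamma^2$. Step 1, Gronwall's inequality and Lemma \ref{inflow} give
\[
\langle\tilde\xi\rangle\le C(T+\de\gamma+\de^2).
\]
For small $T$, a characteristic through $\{d>\sqrt T\}$ does not meet $\p\Omega$, and $\langle\tilde\xi\rangle\le CT\de$ on it. With $C_1=2C$ and $T$ small, we conclude that $\tilde\xi\in\cK$.

If $\xi_i\to\xi$ in $\cK$, then $v_i\to v$ in $W^{1,5/2}$, and in $C^1_x$ locally on $\{\rho>0\}$. So $A_i\to A$ pointwise, by dominated convergence. Every limit point of $\tilde\xi_i$ then solves \eqref{tr}, and hence equals $\tilde\xi$. The Schauder--Tychonoff theorem gives a fixed point $\xi=\tilde\xi$.

\medskip\noindent Step 3: In-flow condition.\\
At the fixed point, \eqref{tr} is the curl of \eqref{veq}. Thus \eqref{veq} holds for some $p$, and for almost every $t$ the gradient $\na p$ is continuous on $\{\rho>0\}$ and belongs to $L^{5/2}$. Consequently \eqref{p1}--\eqref{p3} hold, and the finite set $\Gamma_0(t)$ carries no source in the Neumann problem.

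Put $\tilde k=g_n^-k$. Since $g_n\xi=A$, equations \eqref{p3} and \eqref{A} give on $\Gamma_-$
\[
\p_tk+\p_\tau\big(g_\tau k+\tfrac12k^2\big)=\cH(g_n^-\p_\tau k)=\cH\p_\tau\tilde k-\cH(k\p_\tau g_n^-).
\]
If $\tilde p$ is harmonic with $\p_n\tilde p=\p_\tau\tilde k$, then $\int_{\p\Omega}\tilde k\,\cH\p_\tau\tilde k=\int_{\p\Omega}\tilde k\,\p_\tau\tilde p=-\nm{\na\tilde p}^2\le0$. Multiply the equation by $\tilde k$, integrate by parts, and use that $\cH$ is bounded on $L^2$:
\[
\frac d{dt}\int_{\Gamma_-}g_n^-k^2+\int_{\Gamma_-}\Big(\p_tg_n+g_\tau\p_\tau g_n+\tfrac23k\p_\tau g_n\Big)k^2\ls\int_{\Gamma_-}g_n^-k^2+\nm{\tilde k}_{L^2(\Gamma_-)}\nm k_{L^2(\Gamma_-)}.
\]
By \eqref{A1} and $|k|\ls\de$, the bracket is at least $c-Cg_n^-$. The inequalities of Young and Gronwall give $k=0$ on $\Gamma_-$. Thus $u$ solves \eqref{Euler}.

\medskip\noindent Step 4: Estimate of $v$.\\
By \eqref{v2}, $g_n\p_\tau k$ has norm $O(\de)$ in $C^{1/5}(\p\Omega)$. Indeed, use the H\"older bound when $s\le c_0\rho(x)^2$, and $|g_n\p_\tau k|\ls\de\rho L$ otherwise. Also $\nm F_{L^{5/2}}+\nm{\beta_0}_{C^{1/5}}\ls\de$. So \eqref{p1}--\eqref{p2} give $|\na p|\ls\de$, and $|D_uv|\ls\de$. Since $v$ vanishes at the start of each characteristic, Step 1 gives $|v|\ls\de\rho$.
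\end{proof}

\section{Boundary Layer with Turning Points}

\subsection{Construction}

Let $u=G+\np\Psi$ be given by Theorem \ref{euler}. The classical out-flow layer has thickness $\nu/g_n$, which blows up on $\Gamma_0$. We replace $g_n$ by a quantity comparable to $\rho+\la$. Define
\begin{equation}\label{V}
\varrho=(\sigma^4+d^2+\la^4)^{1/4},\quad Y=\frac{\varrho d}\nu,\quad B=\frac\nu\varrho\big(1-e^{-Y}\big),\quad a=\frac\Psi d,\qquad V=-\np(aB).
\end{equation}
Then $U=u+V$ is divergence-free, $U=g$ on $\p\Omega$, and $U(0)=u_0$.

\begin{lemma}\label{amp}
For $0<\e<1/8$,
\[
|a|+\rho^2|\na a|+\rho^2d|\na^2a|\ls\de\rho,\qquad \rho^3|\na^2a|+|Xa|+\rho^2|\na Xa|\ls_\e d^{-\e}.
\]
Moreover $|a|\ls d/\rho$ where $\sigma<0$.
\end{lemma}

\begin{proof}
Only the collar matters. In normal coordinates, $a(x',d)=\int_0^1\p_d\Psi(x',sd)\,ds$ and $\sqrt s\,\rho(x',d)\le\rho(x',sd)\le\rho(x',d)$. With Lemma \ref{vel} and $|v|\ls\de\rho$, this bounds $a$, $\na a$ and $Xa$. It also gives the last claim, since $a=0$ on $\Gamma_-$.

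If $d\ge c_0\rho^2$, the second-order bounds follow by differentiating $\Psi/d$ directly. If $d\le c_0\rho^2$, we use Taylor's formula. For a function $F$ vanishing on $\p\Omega$, it gives
\[
|\na^j(F/d)|\ls d^{-\e}[\na^jF]_{C^{1-\e}}+\nm{\na F}_{C^{j-1}},\qquad j=1,2,
\]
with norms taken on $\Omega\cap B(x,c_0\rho^2)$. Apply this to $\Psi$ and $X\Psi$, using \eqref{v1} and \eqref{v2} with $\alpha=1-\e$.
\end{proof}

\subsection{Estimates of the Residual}

\begin{theorem}\label{layer}
The field $U$ satisfies \eqref{HU}, and $\p_tU+U\cdot\na U-\nu\Delta U+\na P=-R_1-\dv R_2$, where for almost every $t\le T$ and every $0<\e<1/8$
\begin{equation}\label{res}
\int\frac{\rho+\la}\la\Big(\frac{|R_1|^2}W+\frac{|R_2|^2}\nu\Big)\ls_\e\nu^{4/3-2\e}.
\end{equation}
\end{theorem}

\begin{proof}
Constants in front of $d^{-\e}$ or $\nu^{-\e}$ may depend on $\e$.

\medskip\noindent Step 1: Size of the layer.\\
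We have $|\na^j\varrho|\ls\varrho^{1-2j}$ and $|\na^jX\varrho|\ls\varrho^{-2j}$. With $B_1=de^{-Y}-B$,
\[
V=V_0+V_1,\qquad V_0=-ae^{-Y}\np d,\qquad V_1=-B\np a-aB_1\np\varrho/\varrho .
\]
Let $\theta=\min\{d,\nu/\varrho\}$. Both $B$ and $B_1$ are $O(\theta)$. Their gradients are $O(e^{-Y/2}+\theta/\varrho^2)$, and their $X$-derivatives are $O(\theta/\varrho)$. By Lemma \ref{amp},
\begin{equation}\label{V1}
|V_1|\ls\frac{\de\theta}\rho,\qquad |XV_1|\ls d^{-\e}\frac\theta{\rho^2},\qquad|\na V_1|\ls\min\Big\{\frac\de\rho,\ \frac{e^{-Y/2}}\rho+d^{-\e}\frac\theta{\rho^3}\Big\},
\end{equation}
and
\begin{equation}\label{V0}
\na V_0=\Sigma+O\Big(\frac{\de e^{-Y/2}}\rho\Big),\qquad \Sigma=\frac{a\varrho}\nu e^{-Y}\np d\otimes\na d .
\end{equation}
Here $|\Sigma|\ls\de\min\{\nu/d^2,\rho/d\}$. Also $1/\rho\ls\min\{W,\rho/d\}$, because $d^2\ls\rho^4\le\nu\rho$ when $\rho\le\la$. This proves \eqref{HU}.

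\medskip\noindent Step 2: Pointwise estimates.\\
The residual equals $D_UV+V\cdot\na u-\nu\Delta u-\nu\Delta V$. Put
\[
R_2=\nu(\na V-\Sigma),\qquad -R_1=(D_UV_0-\nu\dv\Sigma)+D_UV_1+V\cdot\na u-\nu\Delta u .
\]
We claim that
\begin{equation}\label{pt}
|R_1|\ls\Theta:=d^{-\e}\Big(\frac\nu{\rho^3}+e^{-Y/2}\Big),\qquad |R_2|\ls\nu d^{-\e}\Big(\frac{e^{-Y/2}}\rho+\frac\theta{\rho^3}\Big).
\end{equation}
The second bound follows from \eqref{V1}--\eqref{V0}. By \eqref{dec}, $|D_UF|\ls|\p_tF|+|ZF|+\rho|\na F|$ for any $F$. Also $\Delta u=\Delta G+\np\xi$. So the last three terms of $R_1$ are $O(\Theta)$.

For the first term, note that $|D_U\varrho|\ls1$, $|D_Ua|\ls d^{-\e}$ and $|\na d|^2=1+O(d)$. Since $U-G=\np(a(d-B))$, \eqref{dec} gives $D_Ud=-\sigma+O(d^{1-\e})$. Using $\varrho/\rho\ls1+\nu/\rho^3$, we find
\[
D_UV_0-\nu\dv\Sigma=\frac{a\varrho}\nu(\varrho-\sigma)e^{-Y}\np d+O(\Theta).
\]
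If $\sigma\ge0$, then $\varrho-\sigma\le(d^2+\la^4)/\varrho^3$. The leading term is then at most $C(d^2+\la^4)e^{-Y}/(\nu\varrho)\ls e^{-Y/2}$. If $\sigma<0$, then $|a|\ls d/\rho$, and it is at most $C(\varrho/\rho)Ye^{-Y}\ls\Theta$. This proves \eqref{pt}.

\medskip\noindent Step 3: Integration.\\
Let $R\ge\la$. On $\{R\le\rho\le2R\}$ we have $1/W\ls\min\{R,d^2/\nu\}$ and $\theta\ls\nu/R$. Over this set,
\[
\int d^{-2\e}\ls R^3\nu^{-2\e},\qquad \int d^{\,i-2\e}e^{-Y}\ls R(\nu/R)^{1+i}\nu^{-2\e}\quad(i=0,2).
\]
By \eqref{pt}, the set contributes $O\big((R/\la)\nu^{2-2\e}R^{-2}\big)$ to \eqref{res}. The sum over $R=2^j\la$ is $O(\nu^{4/3-2\e})$.

On $\{\rho\le\la\}$ we use $1/W\ls\rho^4/\nu$ and $\theta\ls\rho^2$. The integrand is then $O(\nu d^{-2\e}\rho^{-2})$, and its integral is $O(\nu\la^{1-4\e})$. This proves \eqref{res}.
\end{proof}

\section{Inviscid Limit}

\begin{proof}[Proof of Theorem \ref{main1}]
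Fix $\eta$ so that Theorem \ref{stab} holds for $N=1$ and $N=15$. From now on constants may depend on $\eta$. Fix any $T$ admissible in Theorem \ref{euler} with $\de=C_1T\le\eta^2$.

\medskip\noindent Step 1: Remainder.\\
Let $w=u^\nu-U$. By Section 4, $w$ is divergence-free, belongs to $L^2_tH_0^1\cap H_t^1L^2$, and solves \eqref{rem} with $w(0)=0$. Since $\Omega$ is simply connected, $w=\np\psi$ with $\psi$ as in Section 2.3. Let $T_*\le T$ be the largest time such that $\nm{w(t)}\le\e_0$ on $[0,T_*]$. By \eqref{res} with $2\e<\eta/9$ and Lemma \ref{weight}(3), for small $\nu$
\[
\cX^2\le(t_2-t_1)\e_1,\qquad \e_1:=\nu^{4/3}\mu^{-\eta}.
\]
As $\e_1>\e_0^2$, one application of Theorem \ref{stab} does not close the argument. We apply it with both weights.

\medskip\noindent Step 2: Estimate on average in time.\\
Take $N=15$ and $t_1=0$. Gronwall's inequality gives $\cD^2\ls\e_1$ on $[0,T_*]$. Since $m/r\gtrsim\mu^{-30\eta}$ and $m\gtrsim\mu^{2\eta}$,
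\begin{equation}\label{avg}
\int_0^{T_*}\nm{w(t)}^2dt\ls\mu^{30\eta}\e_1,\qquad \nu\int_0^{T_*}\nm{\na w(t)}^2dt\ls\mu^{-2\eta}\e_1 .
\end{equation}

\medskip\noindent Step 3: Estimate at each time.\\
Take $N=1$, so that $\mu^{2\eta}\ls m\ls\mu^{-2\eta}$. Let $t_2\le T_*$. If $t_2\le\mu^{14\eta}$, put $t_1=0$. Otherwise \eqref{avg} provides $t_1\in[t_2-\mu^{14\eta},t_2)$ with $\nm{w(t_1)}^2\ls\mu^{16\eta}\e_1$. In both cases $E(t_1)+\cX^2\ls\mu^{14\eta}\e_1$. Theorem \ref{stab} and Gronwall's inequality give $E(t_2)\ls\mu^{14\eta}\e_1$. Hence
\[
\nm{w(t_2)}^2\ls\mu^{12\eta}\e_1=\mu^\eta\e_0^2 .
\]
For small $\nu$ this improves the defining bound of $T_*$. So $T_*=T$, and $\nm{w(t)}\le\nu^{2/3}$ on $[0,T]$.

\medskip\noindent Step 4: Rate and dissipation.\\
By \eqref{V1}, $\nm{V_1}^2\ls\int\theta^2/\rho^2\ls\nu^{5/3}$. Thus $u^\nu-u=V_0+O(\nu^{2/3})$ in $L^2$. By \eqref{avg} and $|\na U-\Sigma|\ls1/\rho$, we have $\nu^{1/2}(\na u^\nu-\Sigma)\to0$ in $L^2([0,T]\times\Omega)$.

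It remains to integrate $\nu^{-1}|V_0|^2$ and $\nu|\Sigma|^2$. Both are exponentially small outside the collar. Inside it they equal $\nu^{-1}a^2e^{-2Y}$ and $\nu^{-1}a^2\varrho^2e^{-2Y}$. Let $\varrho_0$ be the value of $\varrho$ at the foot of a normal. Then $\varrho\ge\varrho_0\ge\la$ and $a^2\ls\varrho_0^2+d$. So both integrals along the normal are at most $C(\varrho_0+\nu/\varrho_0^2)\ls1$. This completes \eqref{rate}.

Where $g_n\ne0$, the substitution $d=\nu s$ shows that these two integrals tend to $k^2/(2|g_n|)$ and $|g_n|k^2/2$. Since $|k|=|u-g|$ vanishes on $\Gamma_-$, dominated convergence gives \eqref{limits}.
\end{proof}

\section{Singularity of the Limit Flow}

The energy method of \cite{TW,GHT,MWW} bounds $\int w\cdot\na u\cdot w$ by $\nm{\na u}_{L^\infty}\nm w^2$. Theorem \ref{main2} shows that this bound is infinite for generic data.

\begin{proof}[Proof of Theorem \ref{main2}]
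The preceding sections apply to every small $T$. The Euler flows obtained for different $T$ agree where both are defined, because each is the limit of $u^\nu$. So it suffices to prove the claim at $t=T$ for all small $T$.

\medskip\noindent Step 1: Leading term of $A$.\\
Let $Q=\sup_{t\le T}\nm v_{W^{1,5/2}}$. Since $k=0$ on $\Gamma_0$, we have $|k|\ls Q\rho^{1/5}$. Integrating by parts as in Step 3 of Lemma \ref{inflow},
\[
|\cH(g_n^+\p_\tau k)|\ls\int_{\p\Omega}|k|/\rho\ls Q\qquad\text{on }\Gamma_- .
\]
With \eqref{zero} and $\de=C_1T$, this gives $|A-f\cdot\tau|\ls Q+\gamma^2T^2$. Integrating \eqref{tr} along characteristics, we get
\[
|\xi|\ls\big(\rho^{-1}\mathbf 1_{d\le\sqrt T}+T\big)(T^2+Q).
\]
Taking the $L^{5/2}$ norm yields $Q\ls\gamma^2(T^2+Q)$. Hence $Q\ls\gamma^2T^2$ and $A=f\cdot\tau+O(\gamma^2T^2)$.

\medskip\noindent Step 2: Lower bound.\\
By \eqref{f}, $\p_t^2f(0,x_0)=u^{(3)}(x_0)-\p_t^3g(0,x_0)$. This vector is tangent to $\p\Omega$, and non-zero by assumption. Since $|x_0(T)-x_0|\ls T$, we have $|A(T,x)|\ge cT^2$ for $x\in\Gamma_-(T)$ near $x_0(T)$. There $\curl u=\curl G+A/g_n$ and $|g_n|\ls|x-x_0(T)|$, which proves the theorem.
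\end{proof}

\end{document}
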